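\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tqed}{\hfill$\Box$\medskip}
\renewcommand{\hat}{\widehat}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal tests for equality of monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small a difference between $J$ monotone functions can be detected from $J$ independent samples. The framework includes monotone densities, regression curves, and hazard rates under random censorship, and it requires neither smoothness nor strict monotonicity. A single permutation test, which has level $\alpha$ at every sample size and involves no bandwidth, attains the minimax separation rate in $L_p$ for every $1\le p<\infty$. This rate has phase transitions at $p=5/3$ and $p=8/3$, and equals $n^{-7/18}$ for $p=2$. For densities and regression curves we also find the local minimax rate in $L_2$ around each monotone function, and we show that the same test attains it.
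\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question about the $k$-sample problem is how much the populations must differ before any test can notice. For smooth curves the answer is classical. Lipschitz functions can be told apart at $L_2$-distance $n^{-2/5}$, and it makes no difference whether one of them is known; see~\cite{IS03,APS18}. Adaptive tests are developed in~\cite{Spo96,FLR13}. Spatially inhomogeneous alternatives are harder to detect. The exponent found by Lepski and Spokoiny~\cite{LS99}, evaluated at the Besov indices of bounded variation, is $3/8$.

For discrete distributions, comparing two samples can be harder than testing goodness of fit, because the unknown common part can conceal the difference~\cite{BFRSW13,CDVV14}. Local rates for this problem are studied in~\cite{LCS22}, and monotone and other structured distributions in~\cite{DDSVV13,DKN15}. These results concern the $L_1$-distance. For bounded monotone densities the rate in $L_1$ is $n^{-2/5}$. It is attained by a histogram test, and we do not claim this case as new.

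In shape constrained inference the aim is to let the constraint take the place of a smoothing parameter. Durot, Groeneboom and Lopuha\"a~\cite{DGL13} pursued this aim for the problem
\[
H_0:f_1=\cdots=f_J\quad\text{against}\quad H_1:f_i\ne f_j\text{ for some }i\ne j,
\]
with decreasing $f_j$, treating densities, regression curves and hazard rates together. They proved that $L_1$-distances between Grenander-type estimators are asymptotically normal under $H_0$, provided the derivative of the common function is H\"older continuous and bounded away from zero. Their calibration by a smoothed bootstrap requires a bandwidth, and they studied power by simulation only. Related tests for current status data appear in~\cite{Gro12}. Power results under monotonicity are available when the null hypothesis is a single function or a linear space~\cite{DT01,WWG19,HSS22}. To our knowledge, for the comparison of unknown monotone functions neither the best possible power in $L_p$ nor a test attaining it has been found.

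This paper provides both. We show that the minimax separation rate in $L_p$ for bounded monotone functions is
\begin{equation}
\label{eq:rate}
r_n(p)=
\begin{cases}
n^{-2/5}, & 1\le p<5/3,\\
n^{-2/5}(\log n)^{1/5}, & p=5/3,\\
n^{-1/3-1/(9p)}, & 5/3<p\le 8/3,\\
n^{-1/p}, & 8/3\le p<\infty.
\end{cases}
\end{equation}
Thus $r_n(2)=n^{-7/18}$ lies strictly between the two classical rates above. The reason is that monotone functions can differ abruptly only where their average drops, and the pooled sample locates such places, but only to the resolution of the Grenander estimator. We also show that the local $L_2$-rate around a monotone function $f$ is $n^{-1/2}d_n(f)^{1/3}$, where $d_n(f)$ is an explicit effective dimension. One permutation test attains all these rates at once, with no logarithmic loss.

The results concern rates. We have not optimized constants, and the test splits the samples. Unlike~\cite{DGL13}, we use a random design in regression and a common censoring distribution for hazards. The question raised there, whether one may bootstrap from the Grenander estimator itself, is bypassed rather than settled.

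Section~\ref{sec:main} defines the test, states the main results and explains the structure of the proofs. Section~\ref{sec:calibration} deals with the level of the test and with the three models. The proofs are in the appendix.

\section{Main results}
\label{sec:main}

Throughout, decreasing means nonincreasing, $|D|$ is Lebesgue measure, and $\|\cdot\|_p$ is the norm of $L_p[0,1]$. We make the following assumptions for $j=1,\ldots,J$.
\begin{enumerate}
\item[(A0)] The $J$ samples are independent. The $j$th consists of $3n_j$ independent copies of a pair $(X_j,Y_j)$ with values in $([0,1]\cup\{\infty\})\times\R$. With $n=\sum_jn_j$, we have $c_j:=n_j/n\ge c_0>0$.
\item[(A1)] There is a decreasing $f_j:[0,1]\to\R$ such that $\E[Y_j\ind\{X_j\in D\}]=\int_Df_j$ for all Borel sets $D\subset[0,1]$.
\item[(A2)] There is a constant $B$ such that $\E[(1+Y_j^4)\ind\{X_j\in D\}]\le B|D|$ for all such $D$.
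\end{enumerate}
In particular $|f_j|\le B$. In the \emph{density model}, $Y_j=1$ and $X_j$ has density $f_j$. In the \emph{regression model}, $X_j$ is uniform on $[0,1]$ and $\E[Y_j\mid X_j]=f_j(X_j)$. We call the regression \emph{binary} if $Y_j\in\{0,1\}$, and \emph{Gaussian} if the errors are standard normal and independent of $X_j$. Hazard rates are treated in Section~\ref{subsec:censoring}.

We write $f_0=\sum_jc_jf_j$ for the pooled function. Constants, including those implied by $\lesssim$ and $\asymp$, may depend on $J$, $c_0$, $B$ and on fixed parameters such as $p$ and the error probabilities. They never depend on $n$ or on the functions.

Both the test and the local rate are expressed through a local scale. Extend a decreasing $f:[0,1]\to\R$ by $+\infty$ to the left of $0$ and by $-\infty$ to the right of $1$. Call $h$ \emph{admissible} for $f$ at $x$ if
\[
h\ge 1/n\quad\text{and}\quad f(x-h)-f(x+h)\ge(nh)^{-1/2}.
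\]
Let $\ell_f(x)$ be the infimum of the admissible $h$, so that every $h>\ell_f(x)$ is admissible. Put
\[
\delta_f(x)=\{n\ell_f(x)\}^{-1/2},\qquad d_n(f)=\int_0^1\frac{\md x}{\ell_f(x)}=n\|\delta_f\|_2^2 .
\]
Moduli of this kind govern the pointwise error of isotonic estimators~\cite{Cat11,CLX13}. One may think of $\delta_f(x)$ as that error and of $d_n(f)$ as the effective number of parameters.

Cut each sample into three parts of size $n_j$. For $r=1,2,3$, let $F^{(r)}_{nj}(D)$ be the average of $Y\ind\{X\in D\}$ over part $r$ of sample $j$, and let $F^{(r)}_{n0}=\sum_jc_jF^{(r)}_{nj}$. Let $\hat f$ be the pooled Grenander-type estimator from the first part. That is, $\hat f$ is the left derivative of the least concave majorant of $t\mapsto F^{(1)}_{n0}([0,t])$, with $\hat f(0)=\hat f(0+)$. Write $\hat\ell=\ell_{\hat f}$ and $\hat d=d_n(\hat f)$.

Each dyadic interval $I\subset[0,1)$, with midpoint $x_I$, receives the weight $q(I)=q_1(I)+\cdots+q_4(I)$, where
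\begin{equation}
\label{eq:weights}
\begin{aligned}
q_1(I)&=\omega(|I|)\,|I|^{1/2}\,\ind\{|I|\ge1/n\},&
q_2(I)&=(n|I|)^{-2/5}\,\ind\{n\hat\ell(x_I)\le(n|I|)^{6/5}\},\\
q_3(I)&=(n|I|)^{-1/4}\,\ind\{\hat\ell(x_I)\le24|I|\},&
q_4(I)&=\hat d^{\,-2/3}\,\ind\{\hat\ell(x_I)\le24\hat d^{\,1/3}|I|\},
\end{aligned}
\end{equation}
and
\[
\omega(w)=\frac1{\sqrt{\log n}}+\frac1{1+|\log(n^{2/5}w)|}+\frac1{1+|\log(n^{4/9}w)|}.
\]
Only finitely many weights are nonzero. The second part of the data estimates the directions in which the functions differ:
\[
g_j=\sum_I\frac{q(I)}{|I|}\left\{F^{(2)}_{nj}(I)-F^{(2)}_{n0}(I)\right\}\ind_I .
\]
The third part tests these directions. List its $n$ observations as $(X_i',Y_i')$, let $Z_i\in\{1,\ldots,J\}$ be the sample from which the $i$th comes, and set
\[
T_n=\sum_{j=1}^Jc_j\int g_j\,\md F^{(3)}_{nj}=\frac1n\sum_{i=1}^ng_{Z_i}(X_i')Y_i'.
\]
Let $T_n^\pi$ be the same sum with $Z_{\pi(i)}$ in place of $Z_i$. The critical region is
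\begin{equation}
\label{eq:critical}
\left\{\frac1{n!}\,\#\{\text{permutations }\pi:T_n^\pi\ge T_n\}\le\alpha\right\}.
\end{equation}
The test uses neither $p$ nor $B$. Its level is discussed in Section~\ref{sec:calibration}. Our first result identifies the minimax rate.

\begin{theorem}
\label{th:global}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and $1\le p<\infty$. Let $r_n(p)$ be given by~\eqref{eq:rate}. There are $c,C,n_0>0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(i)] Under (A0)--(A2), the test~\eqref{eq:critical} rejects with probability at least $1-\beta$ whenever
\[
\max_{i<j}\|f_i-f_j\|_p\ge Cr_n(p).
\]
\item[(ii)] In the density model, or in binary or Gaussian regression, consider the decreasing functions of the model with values in $[1/8,4]$. Every test of level $\alpha$ on this class has power less than $1-\beta$ at some $f_1,\ldots,f_J$ in the class with $\|f_1-f_2\|_p\ge cr_n(p)$.
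\end{enumerate}
\end{theorem}

A worst-case rate does not show how the difficulty depends on the functions at hand. The second result does. Define
\[
\rho_n(f)=n^{-1/2}d_n(f)^{1/3}=n^{-1/6}\|\delta_f\|_2^{2/3}.
\]

\begin{theorem}
\label{th:local}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and $b\in(0,1/2)$. There are $c,C,n_0>0$ such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(i)] Under (A0)--(A2), the test~\eqref{eq:critical} rejects with probability at least $1-\beta$ whenever
\[
\max_{i<j}\|f_i-f_j\|_2\ge C\rho_n(f_0).
\]
\item[(ii)] Let $f$ be any decreasing function of the model, with $b\le f\le1/b$ in the density model, $b\le f\le1-b$ in binary regression, and $|f|\le1/b$ in Gaussian regression. Let $\mathcal N_n(f)$ be the set of decreasing functions $g$ of the model with $\|g-f\|_2\le\|\delta_f\|_2$ and $|g|\le2/b$. Every test of level $\alpha$ on $\mathcal N_n(f)$ has power less than $1-\beta$ at some $f_1,\ldots,f_J\in\mathcal N_n(f)$ with $\|f_1-f_2\|_2\ge c\rho_n(f)$.
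\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:scale}(iii) below, $\rho_n(f_0)\lesssim\rho_n(f)$ when all $f_j$ lie in $\mathcal N_n(f)$. Hence the two parts match: $\rho_n(f)$ is the local minimax rate at $f$, and the test attains it without knowing $f$. If $|f'|$ is bounded away from zero and infinity, as assumed in~\cite{DGL13}, then $d_n(f)\asymp n^{1/3}$ and $\rho_n(f)\asymp n^{-7/18}$. If $f$ is constant, then $\rho_n(f)\asymp n^{-1/2}(\log n)^{1/3}$. If $f$ has $k$ constant pieces, then $\rho_n(f)\lesssim n^{-1/2}(k\log n)^{1/3}$.

\bigskip

We now describe the proofs, beginning with a heuristic for the exponent in $\rho_n(f)$. The local scale divides $[0,1]$ into about $d=d_n(f)$ cells, within each of which the pooled sample cannot tell where the function drops. Divide each cell into $s$ slots and concentrate the drop in one of them. On that slot the $f_j$ can differ by an amount of squared norm $1/(ns)$. A chi-square statistic over all slots then has signal $d/s$ and standard deviation $\sqrt{ds}$. These balance at $s=d^{1/3}$, where the squared distance is $d^{2/3}/n$.

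The first lemma provides the cells and two properties of the local scale.

\begin{lemma}
\label{lem:scale}
Let $f$ and $g$ be decreasing and $n\ge2$.
\begin{enumerate}
\item[(i)] The function $\ell_f$ is $1$-Lipschitz, with values in $[1/n,1/2]$. The maximal dyadic intervals $W$ with $|W|\le\inf_W\ell_f$ form a partition $\mathcal W(f)$ of $[0,1)$. On each of them $|W|\le\ell_f\le4|W|$, and $d_n(f)\le\#\mathcal W(f)\le4d_n(f)$.
\item[(ii)] There is an absolute constant $C_1$ such that, for $0\le s<t\le1$,
\[
n\int_s^t\delta_f^3\le C_1\{f(s)-f(t)+\delta_f(s)+\delta_f(t)\}.
\]
\item[(iii)] $\|\delta_g\|_2\lesssim\|\delta_f\|_2+\|g-f\|_2$.
\end{enumerate}
\end{lemma}

Next, the Grenander estimator finds the local scale up to a constant factor. No simultaneous confidence statement is needed, which is why no logarithm is lost.

\begin{lemma}
\label{lem:estimate}
Assume (A0)--(A2). Uniformly in $x\in[0,1]$ and $A\ge2$,
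\[
\prob\{\hat\ell(x)>3\ell_{f_0/A}(x)\}\lesssim A^{-4},
\qquad
\E\,\hat\ell(x)^{-r}\lesssim\ell_{f_0}(x)^{-r}\quad(r=1,\,3/2).
\]
\end{lemma}

Write $\theta_I$ for the mean of a function $\theta$ over $I$, and define
\[
\Phi(q,\theta)=n\sum_Iq(I)\,|I|\,\theta_I^2 .
\]
The power of the test is governed by this quantity. The use of one subsample to choose a direction for another is as in~\cite{KR24}, and the control of the permutation distribution by its variance is as in~\cite{KBW22}.

\begin{lemma}
\label{lem:power}
Assume (A0)--(A2). Then $\E\sum_Iq(I)^2\lesssim1$. For every $\varepsilon>0$ there is a $C$ such that, given the first part of the data, the test rejects with probability at least $1-\varepsilon$ whenever $\Phi(q,f_i-f_j)\ge C\{\sum_Iq(I)^2\}^{1/2}$ for some $i,j$.
\end{lemma}

Theorem~\ref{th:global}(i) then reduces to a deterministic inequality. Its proof decomposes $f_i-f_j$ by levels, a device familiar from refined Sobolev inequalities~\cite{Led03}.

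\begin{lemma}
\label{lem:inequality}
Fix $A\ge\max(B,2)$, and let $q^*$ be $q_1+q_2+q_3$ with $\hat\ell$ replaced by $3\ell_{f_0/A}$. For every $\Phi_0$ and $p$ there is a $C$ such that, for large $n$,
\[
\Phi(q^*,f_i-f_j)\le\Phi_0\quad\text{implies}\quad\|f_i-f_j\|_p\le Cr_n(p).
\]
\end{lemma}

All lower bounds come from one construction. As in~\cite{BFRSW13,DKN15}, the common function is random under both hypotheses. For a dyadic interval $I'$, let $\psi_{I'}$ equal $1$ on the left half of $I'$, $-1$ on the right half, and $0$ elsewhere. Let $\sigma_{I'}$ equal $1$ to the left of $I'$, $2/3$ and $1/3$ on its two halves, and $0$ to its right.

A \emph{hidden step} is a triple $(I,a,w)$, consisting of a dyadic interval $I$, a height $a>0$, and a width $w\le|I|$ that is a power of two. Take a decreasing function $\varphi$, a finite family of hidden steps, and $\eta\in(0,1]$. Independently for each step, choose a uniformly distributed dyadic interval $I'\subset I$ of length $w$ and a fair sign $\xi$. Put
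\[
\mu=\varphi+\sum a\,\sigma_{I'},\qquad\theta=\frac\eta6\sum\xi a\,\psi_{I'} .
\]
The \emph{null prior} takes $f_j=\mu$ for all $j$. The \emph{alternative prior} takes $f_j=\mu+v_j\theta$, where $v=(c_2,-c_1,0,\ldots,0)$. Each step contributes to $f_j$ a decreasing function with values in $[0,a]$, and $\int\theta=0$. In the density model all functions are divided by $\int\mu$.

\begin{lemma}
\label{lem:hidden}
Suppose that the heights sum to at most $\varepsilon\le1$, and that:
\begin{enumerate}
\item[(H1)] steps of the same width have disjoint intervals $I$;
\item[(H2)] each $I$ lies in one of a family of disjoint dyadic cells $W$ with $n|W|a_W^2\le1$, where $a_W$ is the sum of the heights of the steps in $W$;
\item[(H3)] $\sum n^2a^4w^3/|I|\le C_0$.
\end{enumerate}
Assume also that the $f_j$ take values in $[b,1/b]$ in the density model (before normalization) and in $[b,1-b]$ in binary regression. Then, in the density model and in binary or Gaussian regression, the total variation distance between the laws of the data under the two priors is at most $C(\eta^2+\varepsilon)+o(1)$. Here $C$ and the $o(1)$ term depend only on $C_0,b,J,c_0$. The bound for the density model remains true if $X_j$ has the subdensity $f_j/(1+\int\mu)$, with the remaining mass at $\infty$.
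\end{lemma}

\section{Calibration of the test}
\label{sec:calibration}

\subsection{The permutation procedure}

Suppose the pairs $(X_j,Y_j)$ have the same law for all $j$. Given the first two parts of the data, the functions $g_j$ are fixed and the observations in the third part are exchangeable. Therefore~\eqref{eq:critical} has probability at most $\alpha$, for every $n$. Monotonicity is used for the power only.

If $H_0$ does not imply equality of the laws, one can use the critical region
\begin{equation}
\label{eq:critical2}
\left\{T_n>\Big(\frac{B}{n\alpha}\sum_jc_j\|g_j\|_2^2\Big)^{1/2}\right\}.
\end{equation}
Since $\sum_jc_jg_j=0$, the conditional mean of $T_n$ is zero under $H_0$. By (A2), its conditional variance is at most $B\sum_jc_j\|g_j\|_2^2/n$. So~\eqref{eq:critical2} has level $\alpha$ by Chebyshev's inequality. The proof of Lemma~\ref{lem:power} covers this test as well, and hence so do part (i) of Theorems~\ref{th:global} and~\ref{th:local}.

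\subsection{Monotone density and monotone regression function}

In the density model, (A2) holds as soon as the densities are bounded, and they may vanish or jump. In the regression model, (A2) holds if the $f_j$ and the conditional fourth moments of the errors are bounded. The permutation test has level $\alpha$ for densities, for binary regression, and for regression with a common error distribution. For error distributions that differ between samples, one uses~\eqref{eq:critical2}.

A known continuous design distribution is reduced to the uniform one by the probability integral transform. Binary regression then includes the comparison of survival functions from current status data, the problem of~\cite{Gro12}, when the distribution of the inspection times is known and common to the samples.

\subsection{Random censorship with monotone hazard}
\label{subsec:censoring}

Suppose that failure times $S_j$ in the $j$th population have a hazard rate $\lambda_j$ that is decreasing on $[0,1]$. Follow-up ends at time $1$, and there is an independent censoring time $V$ with the same unknown distribution in all samples. Put $(X_j,Y_j)=(S_j,1)$ if $S_j\le\min(V,1)$, and $(X_j,Y_j)=(\infty,0)$ otherwise. Then (A1) holds with the decreasing function
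\begin{equation}
\label{eq:subdensity}
f_j(x)=\lambda_j(x)\exp\Big(-\int_0^x\lambda_j\Big)\,\prob(V\ge x).
\end{equation}

\begin{theorem}
\label{th:censoring}
Assume that $\lambda_j\le B_0$ for all $j$ and $\prob(V\ge1)\ge1/B_0$. The test~\eqref{eq:critical} has level $\alpha$ for the hypothesis $\lambda_1=\cdots=\lambda_J$, and Theorem~\ref{th:global}(i) holds with $\lambda_j$ in place of $f_j$. Even when $\prob(V\ge1)=1$, the lower bound of Theorem~\ref{th:global}(ii) holds for decreasing hazard rates with values in $[1/12,1/2]$.
\end{theorem}

\section{Appendix}

\subsection{Proofs of the lemmas in Section~\ref{sec:main}}

\noindent\textbf{Proof of Lemma~\ref{lem:scale}.}
Write $\ell=\ell_f$.

(i) If $h$ is admissible at $x$, then $h+|x-y|$ is admissible at $y$. Every $h\ge1/n$ exceeding $\min(x,1-x)$ is admissible at $x$. This gives the first assertion. All sufficiently short dyadic intervals satisfy $|W|\le\inf_W\ell$, so the maximal ones form a partition. The parent of a maximal $W$ contains a point at which $\ell<2|W|$, whence $\ell\le4|W|$ on $W$. Thus $1/4\le\int_W1/\ell\le1$, and we sum over $W$.

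(ii) If $0\le x-s<2\ell(x)$, then $\ell(s)\le3\ell(x)$, so that $\ell(x)\ge\max\{\ell(s)/3,(x-s)/2\}$. These points contribute $\lesssim\ell(s)^{-1/2}$ to $\int_s^t\ell^{-3/2}$. The same argument applies at $t$.

The remaining points form the compact set $D$ of those $x$ whose window $(x-2\ell(x),x+2\ell(x))$ lies in $[s,t]$. Choose $x_1,x_2,\ldots$ successively, where $x_i$ minimizes $\ell$ among the points of $D$ whose windows do not meet the windows already chosen. The procedure stops because $\ell\ge1/n$. Since $2\ell(x_i)$ is admissible at $x_i$,
\[
\sum_i\{2n\ell(x_i)\}^{-1/2}\le f(s)-f(t).
\]
Given $x\in D$, let $i$ be the first index such that the windows of $x$ and $x_i$ meet. Then $\ell(x_i)\le\ell(x)$ and $|x-x_i|\le4\ell(x)$. Therefore
\[
\int_D\ell^{-3/2}\le\sum_i\int_\R\max\{\ell(x_i),|x-x_i|/4\}^{-3/2}\,\md x\lesssim\sum_i\ell(x_i)^{-1/2}.
\]
As $n\delta_f^3=n^{-1/2}\ell^{-3/2}$, the assertion follows.

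(iii) Let $h=2\ell_g(x)$. If $\ell_f(x)\le4h$, then $\delta_g(x)\le\sqrt8\,\delta_f(x)$. Otherwise $f(x-4h)-f(x+4h)<\frac12(nh)^{-1/2}$, and in particular $[x-4h,x+4h]\subset[0,1]$. For $y\in[h,2h]$ we have $g(x-y)-g(x+y)\ge(nh)^{-1/2}$. So the mean of $|g-f|$ over $[x-2h,x+2h]$ is at least $\frac18(nh)^{-1/2}$. In both cases $\delta_g\lesssim\delta_f+(g-f)^*$, where $*$ denotes the Hardy--Littlewood maximal function. The maximal theorem in $L_2$ completes the proof.
\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:estimate}.}
Let $F(t)=F^{(1)}_{n0}([0,t])$ and $M(t)=F(t)-\int_0^tf_0$. Symmetrize, condition on the data, and order the observations on each side of a point $s$ by their distance to $s$. The inequalities of Doob and Khintchine, followed by (A2), give for $h\ge1/n$
\[
\E\sup_{|u-s|\le h}|M(u)-M(s)|^4\lesssim n^{-4}\,\E\Big(\sum Y^2\ind\{|X-s|\le h\}\Big)^2\lesssim(h/n)^2 .
\]
Here the sum runs over the first part of the data. Applying this on the ranges $2^kh\le|u-s|\le2^{k+1}h$, $k\ge0$, we get for $\gamma>0$
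\[
\prob\Big\{\sup_{|u-s|\ge h}\frac{|M(u)-M(s)|}{|u-s|}\ge\gamma\Big\}\lesssim(nh\gamma^2)^{-2}.
\]
Let $s=x-h\ge0$, and let $u\ge x$ be the right end of the linear piece of the concave majorant that determines $\hat f(x)$. At $u$ the majorant equals $\max\{F(u),F(u-)\}$, and its slope on $[s,u]$ is at least $\hat f(x)$. Hence $\max\{F(u),F(u-)\}-F(s)\ge\hat f(x)(u-s)$, whereas $\int_s^uf_0\le f_0(s)(u-s)$. Together with the symmetric argument, this yields
\begin{equation}
\label{eq:pointwise}
\prob\{\hat f(x)>f_0(x-h)+\gamma\}+\prob\{\hat f(x)<f_0(x+h)-\gamma\}\lesssim(nh\gamma^2)^{-2},\qquad h\ge1/n.
\end{equation}

For the first claim, let $h=\frac32\ell_{f_0/A}(x)$, so that $f_0(x-h)-f_0(x+h)\ge A(nh)^{-1/2}$. If $[x-2h,x+2h]\not\subset[0,1]$, then $2h$ is admissible for $\hat f$. Otherwise apply~\eqref{eq:pointwise} at $x\pm2h$ with $\gamma=\frac12(A-1)(nh)^{-1/2}$. Outside an event of probability $\lesssim A^{-4}$, we get $\hat f(x-2h)-\hat f(x+2h)\ge(nh)^{-1/2}$, and again $2h$ is admissible.

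For the second claim, write $\ell=\ell_{f_0}(x)$ and let $1/n\le h\le\ell/8$. Since $\ell/2$ is not admissible,
\[
f_0(x-\ell/2)-f_0(x+\ell/2)<\tfrac12(nh)^{-1/2}.
\]
Apply~\eqref{eq:pointwise} at $x\pm h$, with $\ell/4$ in place of $h$ and with $\gamma=\frac14(nh)^{-1/2}$. This shows that $h$ is admissible for $\hat f$ with probability $\lesssim(h/\ell)^2$. Hence $\prob\{\hat\ell(x)<h\}\lesssim(h/\ell)^2$ for all $h>0$, and integration gives the claim.
\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:power}.}
We have $\sum_Iq_1(I)^2=\sum_w\omega(w)^2\lesssim1$, where $w$ runs over the powers of two in $[1/n,1]$. For the other weights we use
\[
\sum_Iq_k(I)^2=n\int_0^1\sum_{I\ni x}\frac{q_k(I)^2}{n|I|}\,\md x .
\]
Put $t(x)=n\hat\ell(x)\ge1$, and note that $t(x)\le t(x_I)+n|I|/2$ for $x\in I$. For $k=2,3,4$, the inner sum is therefore restricted to
\[
n|I|\ge\{t(x)/2\}^{5/6},\qquad n|I|\ge t(x)/25,\qquad n|I|\ge t(x)/(25\hat d^{\,1/3}),
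\]
respectively. Summing geometric series, we find that it is $\lesssim t(x)^{-3/2}$ for $k=2,3$, and $\lesssim\{\hat d\,t(x)\}^{-1}$ for $k=4$. Now $n\int t^{-1}=\hat d$, and by Lemmas~\ref{lem:estimate} and~\ref{lem:scale}(ii),
\[
\E\Big[n\int_0^1t^{-3/2}\Big]\lesssim n\int_0^1\delta_{f_0}^3\lesssim1 .
\]
This proves the first assertion.

From now on condition on the first part of the data. Let $Q$ be the positive semidefinite operator $Q\phi=\sum_Iq(I)\phi_I\ind_I$, and let $R=\|Q\|_\HS$ be its Hilbert--Schmidt norm. With $\varrho=|I'|/|I|$,
\[
R^2\le2\sum_{I'\subset I}q(I)q(I')\varrho\le\sum_{I'\subset I}\{q(I)^2\varrho^{3/2}+q(I')^2\varrho^{1/2}\}\lesssim\sum_Iq(I)^2 .
\]
Let $\theta_j=f_j-f_0$ and $\tau=\sum_jc_j\int\theta_jQ\theta_j$. Then
\[
n\tau\ge\tfrac12c_0\,\Phi(q,f_i-f_j)\quad\text{and}\quad\sum_jc_j\|Q\theta_j\|_2^2\le R\tau .
\]
By (A2), $\mathrm{var}(\int\phi\,\md F^{(r)}_{nj})\le B\|\phi\|_2^2/n_j$ for every $\phi$. We have $\E g_j=Q\theta_j$, and applying the variance bound to the kernel of $Q$ gives
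\[
\E\sum_jc_j\|g_j\|_2^2\le R\tau+JBR^2/n .
\]
Because $\sum_jc_jg_j=\sum_jc_j\theta_j=0$, the mean of $T_n$ given the second part is
\[
\sum_jc_j\int g_j\theta_j=\sum_jc_j\int Q\theta_j\,\md F^{(2)}_{nj}.
\]
This variable has mean $\tau$ and variance at most $BR\tau/n$. The variance of $T_n$ given the second part is at most $B\sum_jc_j\|g_j\|_2^2/n$. Consequently
\[
\E T_n=\tau,\qquad\mathrm{var}(T_n)\lesssim s^2:=R\tau/n+R^2/n^2 .
\]

If an $n\times n$ matrix $(m_{ik})$ has zero row sums and $\pi$ is a uniform permutation, then $\sum_im_{i\pi(i)}$ has mean zero and variance at most $(n-1)^{-1}\sum_{i,k}m_{ik}^2$; see~\cite{Hoe51}. So, given all the data, $T_n^\pi$ has mean zero and variance at most
\[
\hat s^2=\frac1{n(n-1)}\sum_{i=1}^n\sum_{j=1}^Jc_j\,g_j(X_i')^2\,(Y_i')^2 .
\]
By (A2), $\E\hat s^2\lesssim s^2$. By Chebyshev's inequality the test rejects whenever $T_n>\hat s/\sqrt\alpha$. The square of the threshold in~\eqref{eq:critical2} also has expectation $\lesssim s^2$. Finally, $n\tau\ge KR$ implies $s^2/\tau^2\le K^{-1}+K^{-2}$. For large $K$, either test therefore rejects with probability at least $1-\varepsilon$.
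\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:inequality}.}
Let $\theta=f_i-f_j$ and $\ell^*=\ell_{f_0/A}$. By symmetry it suffices to bound the positive part $\theta_+$. Let $a$ run over the powers of two (with integer exponents of either sign) that are at most $2B$, and put $m(a)=|\{\theta>a\}|$. Then
\[
\|\theta_+\|_p^p\le2^p\sum_aa^pm(a).
\]
Let $\mathcal U_a$ consist of those components of the interior of $\{\theta>a/2\}$ that contain a point where $\theta>a$, and let $N_a=\#\mathcal U_a$. These intervals cover $\{\theta>a\}$ up to a countable set.

If $U\in\mathcal U_a$ has left end $s>0$, there are points $y\le s$ arbitrarily close to $s$ with $\theta(y)\le a/2$. This has two consequences. First, $\theta$ clipped to $[a/2,a]$ has total variation at least $(N_a-1)a/2$. The variations of these clipped functions sum to at most the variation of $\theta$, so
\begin{equation}
\label{eq:count}
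\sum_aaN_a\lesssim1 .
\end{equation}
Second, $\theta$ can increase only through a decrease of $f_j$. Hence $f_0(x-h)-f_0(x+h)\ge c_0a/2$ for all $x\in U$ and $h>|U|$. This holds trivially if $s=0$. With $t_a=\{2A/(c_0a)\}^2\ge1$, we obtain
\begin{equation}
\label{eq:steep}
\ell^*(x)\le\max\{|U|,t_a/n\},\qquad x\in U\in\mathcal U_a .
\end{equation}
We shall also use that, if $w\le|U|/4$, the dyadic intervals $I\subset U$ of length $w$ cover at least half of $U$, and $\theta_I\ge a/2$ for each of them.

\emph{The case $p\ge8/3$.} Let $w_a$ be the smallest power of two with $nw_a\ge(3t_a)^{5/6}$, so that $nw_a\asymp a^{-5/3}$. Call $U\in\mathcal U_a$ \emph{long} if $|U|>t_a/n$. Call the other intervals \emph{short} if $|U|<4w_a$, and \emph{medium} otherwise. By~\eqref{eq:count},
\[
n\sum_a\sum_{U\text{ short}}a^{8/3}|U|\lesssim\sum_aaN_a\lesssim1 .
\]
In a medium interval, select the dyadic subintervals $I$ of length $w_a$. By~\eqref{eq:steep} they satisfy $3n\ell^*(x_I)\le(n|I|)^{6/5}$, so $q^*(I)\ge(nw_a)^{-2/5}\gtrsim a^{2/3}$. In a long interval, select those with $|U|/8<|I|\le|U|/4$. They satisfy $3\ell^*(x_I)\le24|I|$, so $q^*(I)\ge(n|U|)^{-1/4}$.

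For a fixed $I$, the sum of $a^2$ over the levels $a$ at which $I$ is selected is $\lesssim\theta_I^2$, because $a\le2\theta_I$ at each such level. Therefore
\[
n\sum_a\sum_{U\text{ medium}}a^{8/3}|U|+\sum_a\sum_{U\text{ long}}a^2(n|U|)^{3/4}\lesssim\Phi_0 .
\]
Since $na^{8/3}|U|=\{a^2(n|U|)^{3/4}\}^{4/3}$, the long intervals contribute $\lesssim\Phi_0^{4/3}$ to $n\sum_a\sum_Ua^{8/3}|U|$. Altogether,
\begin{equation}
\label{eq:eightthirds}
\sum_aa^{8/3}m(a)\lesssim1/n .
\end{equation}
As $a\le2B$, this proves the lemma for all $p\ge8/3$.

\emph{The case $p<8/3$.} The levels $a<n^{-2/5}$ contribute $\lesssim n^{-2p/5}\le r_n(p)^p$ to $\sum_aa^pm(a)$, so we consider only $a\ge n^{-2/5}$. For a power of two $w\in[1/n,1]$, put
\[
\Phi_w=n\,\omega(w)w^{1/2}\sum_{|I|=w}|I|\theta_I^2 .
\]
Then $\sum_w\Phi_w\le\Phi_0$. Separating the intervals $U$ shorter than $4w$ from the others, we get
\[
m(a)\le4wN_a+\frac{8\Phi_w}{na^2\omega(w)w^{1/2}} .
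\]
Let $\kappa$ be $1$ or $(\log n)^{1/3}$, and choose $w=w(a)$ within a factor two of $\kappa(na)^{-2/3}$. For large $n$ this lies in $[1/n,1]$, and
\begin{equation}
\label{eq:fivethirds}
a^{5/3}m(a)\lesssim n^{-2/3}\Big\{\kappa aN_a+\frac{\Phi_w}{\omega(w)\sqrt\kappa}\Big\}.
\end{equation}

For $p=5/3$, take $\kappa=(\log n)^{1/3}$ and use $\omega\ge(\log n)^{-1/2}$. Each $w$ arises from boundedly many $a$. So~\eqref{eq:count} and~\eqref{eq:fivethirds} give $\sum_aa^{5/3}m(a)\lesssim n^{-2/3}(\log n)^{1/3}$, as required.

For the other exponents take $\kappa=1$. Then $n^{2/5}w\asymp(n^{2/5}a)^{-2/3}$ and $n^{4/9}w\asymp(n^{1/3}a)^{-2/3}$, so
\[
a^pm(a)\lesssim n^{-2/3}a^{p-5/3}\left(1+\min\{|\log(n^{2/5}a)|,|\log(n^{1/3}a)|\}\right).
\]
If $p<5/3$, the sum over $a\ge n^{-2/5}$ is $\lesssim n^{-2p/5}$. If $5/3<p<8/3$, the sum over $a\le n^{-1/3}$ is $\lesssim n^{-p/3-1/9}$. In that case, by~\eqref{eq:eightthirds}, the sum over $a>n^{-1/3}$ is $\lesssim n^{(8/3-p)/3-1}=n^{-p/3-1/9}$.
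\tqed

\noindent\textbf{Proof of Lemma~\ref{lem:hidden}.}
Replace sample $j$ by a Poisson process whose intensity is $Nn_j$ times the law of $(X_j,Y_j)$, where $N=6/b$. In the density model, use the intensity $Nn_jf_j$ with $f_j$ not normalized. In the subdensity variant, add an atom of mass $Nn_j$ at $\infty$. With probability $1-o(1)$ each process has at least $3n_j$ points, and then $3n_j$ of them drawn at random form a sample from the original model. So it suffices to bound the distance for the Poisson processes.

In the density model and in binary regression, the intensity on a cell $W$ has the affine form $Nn_j\{p_0(x,y)+f_j(x)p_1(x,y)\}$. Moreover, for each possible value $u$ of $\mu$,
\begin{equation}
\label{eq:info}
k_u(x):=\int\frac{p_1(x,y)^2}{p_0(x,y)+u(x)p_1(x,y)}\,\md y\lesssim1 .
\end{equation}
Indeed, in the density model there is no integration over $y$ and $k_u=1/u$. In binary regression, $\md y$ is counting measure and $k_u=1/u+1/(1-u)$.

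Gaussian regression reduces to this form. At $x\in W$, all possible values $f_j(x)$ lie in a nonrandom interval $[z(x),z(x)+a_W]$. Replace $N(f_j(x),1)$ by the mixture of $N(z(x),1)$ and $N(z(x)+a_W,1)$ with the same mean. This mixture is affine in $f_j(x)$, and $k_u\le2(e^{a_W^2}-1)/a_W^2\le4$. Its chi-square divergence from $N(f_j(x),1)$ is $\E e^{\zeta\zeta'}-1\le a_W^4$, where $\zeta,\zeta'$ are independent, centered and bounded by $a_W$. By (H2), the total Kullback--Leibler divergence caused by the replacement is at most
\[
Nn\sum_W|W|a_W^4\le N\sum_Wa_W^2\le N\varepsilon^2 .
\]
By Pinsker's inequality the replacement costs $O(\varepsilon)$ in total variation.

Under either prior, the restrictions of the processes to different cells are independent. Outside the cells, the law does not depend on the prior. Fix a cell $W$, and let $P_f$ be the law on $W$ for $f=(f_1,\ldots,f_J)$. We identify a single function with the $J$-tuple of its copies. The Laplace functional of a Poisson process gives
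\[
\int\frac{\md P_f\,\md P_{f'}}{\md P_u}=\exp\langle f-u,f'-u\rangle_u,
\qquad
\langle\phi,\phi'\rangle_u=N\sum_jn_j\int_W\phi_j\phi_j'k_u .
\]
Let $\bar P_0$ and $\bar P_1$ be the mixtures on $W$ under the two priors. Let $(\mu,\theta)$ and $(\mu',\theta')$ be independent draws, and let $u$ be a further independent copy of $\mu$. By convexity of $x\mapsto1/x$,
\[
\chi^2_W:=\int\frac{(\md\bar P_1-\md\bar P_0)^2}{\md\bar P_0}\le\E\int\frac{(\md\bar P_1-\md\bar P_0)^2}{\md P_u}.
\]
Since $\sum_jn_jv_j=0$, the tuple $v\theta$ is orthogonal to every tuple with equal components. Furthermore, $(\mu,\theta)$ and $(\mu,-\theta)$ have the same law. Expanding the square, we find that the right-hand side equals
\[
\E\Big[\exp\big(\langle\mu-u,\mu'-u\rangle_u\big)\big\{\cosh\langle v\theta,v\theta'\rangle_u-1\big\}\Big].
\]
Both inner products are bounded, by (H2) and~\eqref{eq:info}. Hence
\[
\chi^2_W\lesssim n^2\,\E\Big(\int_W\theta\theta'k_u\Big)^2\lesssim n^2\|\Gamma_W\|_\HS^2,
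\]
where $\Gamma_W$ is the covariance operator of $\theta$ on $W$. The last step uses $\mathrm{tr}(\Gamma_Wk_u\Gamma_Wk_u)\le\|k_u\|_\infty^2\|\Gamma_W\|_\HS^2$.

The operator $\Gamma_W$ is diagonal in the Haar basis. By (H1), each step contributes its own $|I|/w$ eigenvalues, all equal to $(\eta a/6)^2w^2/|I|$. So (H3) gives $\sum_W\chi_W^2\lesssim\eta^4$. The chi-square divergence of the product laws is $\prod_W(1+\chi_W^2)-1\lesssim\eta^4$, and their total variation distance is $\lesssim\eta^2$.
\tqed

\subsection{Proofs of Theorems~\ref{th:global} and~\ref{th:local}}

For the upper bounds, let $\varepsilon=\beta/7$. Fix $A\ge\max(B,2)$ so large that the probability in Lemma~\ref{lem:estimate} is at most $\varepsilon$, and write $\ell^*=\ell_{f_0/A}$. Call $x$ \emph{good} if $\hat\ell(x)\le3\ell^*(x)$. By Markov's inequality, for any nonrandom finite measure on $[0,1]$, the good points carry at least half of its mass with probability at least $1-2\varepsilon$. By Lemma~\ref{lem:power}, $\sum_Iq(I)^2\lesssim1$ with probability at least $1-\varepsilon$. By the same lemma, it therefore suffices to show that $\Phi(q,\theta)$ exceeds a large constant with probability at least $1-5\varepsilon$. Here $\theta=f_i-f_j$ is the difference with the largest norm.

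\medskip
\noindent\textbf{Proof of Theorem~\ref{th:global}(i).}
If $x_I$ is good, then $q(I)\ge q^*(I)$. Consider the measure with mass $nq^*(I)|I|\theta_I^2$ at each $x_I$. It shows that $\Phi(q,\theta)\ge\Phi(q^*,\theta)/2$ with probability at least $1-2\varepsilon$. By Lemma~\ref{lem:inequality}, $\Phi(q^*,\theta)$ exceeds any given constant once $\|\theta\|_p/r_n(p)$ is large enough.
\tqed

\noindent\textbf{Proof of Theorem~\ref{th:local}(i).}
Let $d=d_n(f_0)$ and $d^*=d_n(f_0/A)$, so that $2\le d^*\le d$. Let $s$ be the power of two with $s\le(d^*)^{1/3}<2s$. Divide each $W\in\mathcal W(f_0/A)$ into $s$ equal intervals, and call the resulting partition $\mathcal P$.

Write $\Delta(I)$ for the decrease of $f_0$ between the endpoints of $I$. The oscillation of $\theta$ on $I$ is at most $\Delta(I)/c_0$. If $|W|\ge2/n$, then $|W|/2$ is not admissible for $f_0/A$ at $x_W$, so $|W|\Delta(W)^2\le2A^2/n$. For the other cells together, $\sum|W|\Delta(W)^2\le8B^2/n$. Consequently
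\begin{equation}
\label{eq:approx}
\|\theta\|_2^2-\sum_{I\in\mathcal P}|I|\theta_I^2\le\frac1{c_0^2s}\sum_W|W|\Delta(W)^2\lesssim\frac{d^*}{ns}\lesssim\frac{d^{2/3}}n .
\end{equation}
With probability at least $1-5\varepsilon$, the following three statements hold.
\begin{enumerate}
\item[(a)] $\hat d\ge d^*/6$. This follows by considering the measure $\md x/\ell^*(x)$.
\item[(b)] $\hat d\lesssim d$. This follows from Lemma~\ref{lem:estimate} and Markov's inequality.
\item[(c)] The intervals $I\in\mathcal P$ with good midpoint carry at least half of $\sum_{I\in\mathcal P}|I|\theta_I^2$.
\end{enumerate}
If $I\in\mathcal P$ lies in $W$ and $x_I$ is good, then by (a),
\[
\hat\ell(x_I)\le12|W|=12s|I|\le12(6\hat d)^{1/3}|I|\le24\hat d^{\,1/3}|I| .
\]
By (b), such an interval has $q_4(I)\gtrsim d^{-2/3}$. Now (c) and~\eqref{eq:approx} give
\[
\Phi(q,\theta)\ge c'nd^{-2/3}\|\theta\|_2^2-C'
\]
for constants $c',C'>0$. The right-hand side is large when $\|\theta\|_2/\rho_n(f_0)$ is large.
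\tqed

For the lower bounds we apply Lemma~\ref{lem:hidden} with constants $\eta$ and $\varepsilon$ so small that, for large $n$, the total variation distance is less than $1-\alpha-\beta$. A test of level $\alpha$ then has average power less than $1-\beta$ under the alternative prior. Since $f_1-f_2=(c_1+c_2)\theta$ before normalization, it remains to choose the steps so that every realization of $\theta$ has the required norm.

\medskip
\noindent\textbf{Proof of Theorem~\ref{th:global}(ii).}
Take $\varphi(x)=3/8-x/4$ and $\varepsilon\le1/8$. All functions then have values in $[1/8,1/2]$, and in $[1/4,4]$ after normalization to densities. Below, $K\approx y$ means that $K$ is the power of two in $[y,2y)$. In the first three cases the cells $W$ are the intervals $I$ themselves, and (H1) and (H2) are immediate.

\emph{The case $p<5/3$.} Let $K\approx n^{2/5}$. On each dyadic $I$ of length $1/K$, put a step with $a=\varepsilon/K$ and $w=1/K$. The sum in (H3) is at most $n^2K^{-5}\le1$, and $|\theta|\asymp n^{-2/5}$ everywhere.

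\emph{The case $5/3<p\le8/3$.} Let $K\approx n^{1/3}$. On each dyadic $I$ of length $1/K$, put a step with $a=\varepsilon/K$ and $w\approx n^{-4/9}$. The sum in (H3) is at most $n^2K^{-2}w^3\le8$, and $\|\theta\|_p^p\asymp K^{1-p}w\asymp n^{-p/3-1/9}$.

\emph{The case $p>8/3$.} Take a single step with $a=\varepsilon$ and $|I|=w\approx1/(2n)$. The sum in (H3) is at most $1$, and $\|\theta\|_p^p\asymp1/n$.

\emph{The case $p=5/3$.} We superpose $\Lambda=\lfloor(\log_8n)/50\rfloor$ layers. Let $L\approx\log n$, $a_0\approx n^{-0.38}$ and $w_0\approx L^{1/3}(na_0)^{-2/3}$. For $0\le i<\Lambda$, put $a_i=8^ia_0$ and $w_i=4^{-i}w_0$. Layer $i$ has a step of height $\varepsilon a_i$ and width $w_i$ on each dyadic interval of length $La_i$. For large $n$ we have $w_i\le La_i\le2Ln^{-0.36}$. The heights sum to $\varepsilon\Lambda/L\le\varepsilon$, and (H1) is clear.

Take the intervals of the last layer as cells. Then $a_W\le|W|$ and $n|W|^3\to0$, which gives (H2).Each layer contributes at most $n^2a_i^2w_i^3/L^2=n^2a_0^2w_0^3/L^2\lesssim1/L$ to the sum in (H3), so (H3) holds too.

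The part of $\theta$ coming from layer $i$ has a support of measure $u_i=w_i/(La_i)=32^{-i}u_0$. Remove from this support the supports of the later layers. The remaining sets are disjoint for different $i$ and have measure at least $\frac{30}{31}u_i$. On the $i$th of them, $|\theta|\ge\frac16\eta\varepsilon(a_i-\sum_{k<i}a_k)\ge\eta\varepsilon a_i/7$. Thus
\[
\|\theta\|_{5/3}^{5/3}\gtrsim\sum_ia_i^{5/3}u_i=\frac\Lambda L\,a_0^{2/3}w_0\asymp n^{-2/3}(\log n)^{1/3}.
\]
This is the required bound.
\tqed

\noindent\textbf{Proof of Theorem~\ref{th:local}(ii).}
The function $f$ may be flat on many of its cells, so we first make room for a step in each of them. Write $\delta=\delta_f\le1$ and $d=d_n(f)$, and let $G(x)=n\int_x^1\delta^3$. For a small constant $\gamma\le\min(1,1/C_1)$, define the decreasing function
\[
\varphi(x)=\sup_{x\le t\le1}\{f(t)-\gamma G(t)-\gamma C_1\delta(t)\}.
\]
By Lemma~\ref{lem:scale}(ii), every term in the supremum is at most $f(x)-\gamma G(x)+\gamma C_1\delta(x)$. Taking $t=x$ for a lower bound, we obtain
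\[
|\varphi+\gamma G-f|\le\gamma C_1\delta .
\]
Let $s\approx d^{1/3}$. On each $W\in\mathcal W(f)$ put one step, with $I=W$, width $|W|/s$, and height $a_W=\gamma n\int_W\delta^3$. By Lemma~\ref{lem:scale}(i),
\[
\tfrac18\gamma(n|W|)^{-1/2}\le a_W\le\gamma(n|W|)^{-1/2}.
\]
So (H1) and (H2) hold, and the sum in (H3) is at most $\#\mathcal W(f)/s^3\le4$. The heights sum to $\gamma G(0)\lesssim\gamma$, which is as small as we wish.

On $W$, the total contribution of the steps to any $f_j$ differs from $\gamma G$ by at most $a_W\le2\gamma\delta$. Under both priors, therefore, $|f_j-f|\le(C_1+2)\gamma\delta$. In the density model this also gives $|\int\mu-1|\lesssim\gamma\|\delta\|_2$. For small $\gamma$, the range conditions of Lemma~\ref{lem:hidden} hold with $b/2$ in place of $b$, and all functions, normalized if necessary, belong to $\mathcal N_n(f)$. Finally,
\[
\|\theta\|_2^2=\frac{\eta^2}{36}\sum_W\frac{a_W^2|W|}s\gtrsim\frac d{ns}\asymp\rho_n(f)^2 .
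\]
This completes the proof.
\tqed

\subsection{Proofs for Section~\ref{sec:calibration}}

\noindent\textbf{Proof of Theorem~\ref{th:censoring}.}
Assumption (A2) holds with $B=2B_0$. If the hazard rates are equal, so are the laws of the pairs $(X_j,Y_j)$, which gives the level.

Put $\tilde f_j(x)=f_j(x)/\prob(V\ge x)$. By~\eqref{eq:subdensity},
\[
\tilde f_j(x)=\lambda_j(x)\exp\Big(-\int_0^x\lambda_j\Big),\qquad
\lambda_j(x)=\frac{\tilde f_j(x)}{1-\int_0^x\tilde f_j}.
\]
All these functions are bounded by $B_0$, and the denominator is at least $e^{-B_0}$. Hence both maps are Lipschitz in $L_p$, and $\|\lambda_i-\lambda_j\|_p\asymp\|f_i-f_j\|_p$. The upper bound now follows from Theorem~\ref{th:global}(i).

For the lower bound, let $f_j$ denote the unnormalized functions in the proof of Theorem~\ref{th:global}(ii), and set
\[
\lambda_j(x)=\frac{f_j(x)}{1+\int_x^1f_j}.
\]
Since $f_j\le1/2$ and $f_j(x)+x/4$ is decreasing, we have $\md f_j+f_j^2\,\md x\le0$ in the sense of measures. It follows that $\lambda_j$ is decreasing. Its values lie in $[1/12,1/2]$. If there is no censoring before time $1$, the observed failure times have subdensity $f_j/(1+\int\mu)$. The last statement of Lemma~\ref{lem:hidden} therefore applies, and by the equivalence of norms above, $\|\lambda_1-\lambda_2\|_p\gtrsim r_n(p)$ under the alternative prior.
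\tqed

\begin{thebibliography}{99}
\small

\bibitem{APS18} E.~Arias-Castro, B.~Pelletier and V.~Saligrama (2018). Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. \emph{J. Nonparametr. Stat.} 30.

\bibitem{BFRSW13} T.~Batu, L.~Fortnow, R.~Rubinfeld, W.~D.~Smith and P.~White (2013). Testing closeness of discrete distributions. \emph{J. ACM} 60.

\bibitem{CLX13} T.~T.~Cai, M.~G.~Low and Y.~Xia (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41.

\bibitem{Cat11} E.~Cator (2011). Adaptivity and optimality of the monotone least-squares estimator. \emph{Bernoulli} 17.

\bibitem{CDVV14} S.-O.~Chan, I.~Diakonikolas, G.~Valiant and P.~Valiant (2014). Optimal algorithms for testing closeness of discrete distributions. \emph{Proc. SODA}.

\bibitem{DDSVV13} C.~Daskalakis, I.~Diakonikolas, R.~Servedio, G.~Valiant and P.~Valiant (2013). Testing $k$-modal distributions: optimal algorithms via reductions. \emph{Proc. SODA}.

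\bibitem{DKN15} I.~Diakonikolas, D.~M.~Kane and V.~Nikishkin (2015). Optimal algorithms and lower bounds for testing closeness of structured distributions. \emph{Proc. FOCS}.

\bibitem{DGL13} C.~Durot, P.~Groeneboom and H.~P.~Lopuha\"a (2013). Testing equality of functions under monotonicity constraints. \emph{J. Nonparametr. Stat.} 25. arXiv:1207.2118.

\bibitem{DT01} C.~Durot and A.-S.~Tocquet (2001). Goodness of fit test for isotonic regression. \emph{ESAIM Probab. Stat.} 5.

\bibitem{FLR13} M.~Fromont, B.~Laurent and P.~Reynaud-Bouret (2013). The two-sample problem for Poisson processes: adaptive tests with a nonasymptotic wild bootstrap approach. \emph{Ann. Statist.} 41.

\bibitem{Gro12} P.~Groeneboom (2012). Likelihood ratio type two-sample tests for current status data. \emph{Scand. J. Stat.} 39.

\bibitem{HSS22} Q.~Han, B.~Sen and Y.~Shen (2022). High-dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints. \emph{Ann. Statist.} 50.

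\bibitem{Hoe51} W.~Hoeffding (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} 22.

\bibitem{IS03} Yu.~I.~Ingster and I.~A.~Suslina (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem{KBW22} I.~Kim, S.~Balakrishnan and L.~Wasserman (2022). Minimax optimality of permutation tests. \emph{Ann. Statist.} 50.

\bibitem{KR24} I.~Kim and A.~Ramdas (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30.

\bibitem{LCS22} J.~Lam-Weil, A.~Carpentier and B.~K.~Sriperumbudur (2022). Local minimax rates for closeness testing of discrete distributions. \emph{Bernoulli} 28.

\bibitem{Led03} M.~Ledoux (2003). On improved Sobolev embedding theorems. \emph{Math. Res. Lett.} 10.

\bibitem{LS99} O.~V.~Lepski and V.~G.~Spokoiny (1999). Minimax nonparametric hypothesis testing: the case of an inhomogeneous alternative. \emph{Bernoulli} 5.

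\bibitem{Spo96} V.~G.~Spokoiny (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24.

\bibitem{WWG19} Y.~Wei, M.~J.~Wainwright and A.~Guntuboyina (2019). The geometry of hypothesis testing over convex cones: generalized likelihood ratio tests and minimax radii. \emph{Ann. Statist.} 47.

\end{thebibliography}

\end{document}
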